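\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Lipschitz Spheres in Subriemannian Spaces\\ with Abnormal Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We describe the balls of a generic subriemannian space of any rank and dimension and bound the size of their singularities. We then prove that spheres are Lipschitz manifolds, and small balls are topological balls, in large classes of spaces whose distance is not Lipschitz.
\end{abstract}

\section{Introduction}

Are subriemannian spheres topological manifolds, and are small balls topological balls? These are old questions (see \cite[Sec.\,10.3]{M}), and Agrachev \cite{A} pointed out that they are open even for generic spaces. Apart from structures with a contracting symmetry, the general positive results concern distances that are locally Lipschitz away from the center. Rifford \cite{R1} proved that almost every sphere is a Lipschitz hypersurface if there are no abnormal shortest paths. Rizzi and Rovelli \cite{RR}, extending the work of Baryshnikov \cite{Ba} on step two, proved that small balls are topological balls under an index condition that makes the distance Lipschitz.

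These hypotheses fail already for generic structures of rank 2. Strictly abnormal shortest paths cannot be avoided there \cite{LS}, and the distance is not Lipschitz along them. What remains true is that all shortest paths have corank 1. Under this condition, balls have tangent hyperplanes at interior points of shortest paths (Agrachev \cite{A}, after Tr\'elat \cite{T}), and the distance is smooth almost everywhere (Rifford \cite{R2}).

We show that the spheres are much more regular than the distance. Theorem~1 is a critical point theory, in the spirit of Grove and Shiohama \cite{GS}, for all structures of corank 1. It gives the tangent cone to a ball at every boundary point. It also states that near any noncritical point, in particular near any interior point of a shortest path, the complement of the ball is convex in suitable smooth coordinates. Theorem~2 shows that the singularities are as small as in Riemannian geometry: every sphere has finite area, the distance belongs to $W^{1,1}$, and it is smooth outside a closed set of codimension at least 1.

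Theorem~3 removes the critical points for generic structures of rank 2 and almost all radii. Almost every sphere is then a Lipschitz hypersurface, except possibly where two abnormal shortest paths meet and both their covectors annihilate all brackets of length 3. There are no exceptions in step 3 or in dimension at most 4.

Theorem~4 concerns small balls, in any corank. It gives the conclusion of \cite{RR} while allowing the abnormal covectors that are forbidden there, provided that they do not add up to zero. It applies to every $(2,3,5)$ distribution with any metric, and to generic germs of rank $k$ in dimension up to $\frac32k(k-1)+1$. It also identifies the Carnot groups of step 3 whose spheres are Lipschitz.

The two questions are not settled in full. We cannot remove the exceptional points of Theorem~3 in dimension greater than 4, and Theorem~4 does not cover generic germs of large dimension.

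\section{Subriemannian structures}

We refer to \cite{ABB} for the background. Let $M$ be a connected smooth manifold of dimension $n\ge2$ and $U$ a Euclidean vector bundle over $M$. A subriemannian structure is a bracket generating homomorphism $f:U\to TM$. We fix an isometric embedding $U\subset M\times\mathbb R^K$. For $e\in\mathbb R^K$, let $X_e(q)$ be the image under $f$ of the orthogonal projection of $e$ to $U_q$. Horizontal curves are the solutions of
$$
\dot q=X_{u(t)}(q),
$$
and the distance $\delta(q_0,q_1)$ is the infimum of $\int|u(t)|\,dt$ over the solutions that join $q_0$ to $q_1$. We always assume that this distance is complete.

The center $q_0$ is fixed, and we write
$$
\delta(q)=\delta(q_0,q),\qquad B(r)=\{\delta\le r\},\qquad S(r)=\{\delta=r\}.
$$
Let $\Delta^j_q$ be the span at $q$ of the brackets of length at most $j$ of the fields $X_e$, and let $\Delta=\Delta^1$. A vector field $V$ defines the function $h_V(\lambda)=\langle\lambda,V\rangle$ on $T^*M$, and $\{h_V,h_W\}=h_{[V,W]}$. We set $H=\frac12\sum h_{X_e}^2$, where $e$ runs over an orthonormal basis.

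The unit cotangent bundle $S^*M$ and the Hausdorff measures $\mathcal H^m$ refer to an auxiliary Riemannian metric. A set is {\it $m$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\mathbb R^m$. A {\it Lipschitz hypersurface} is locally the graph of a Lipschitz function in smooth coordinates. A function $g(z)$ is {\it semiconvex} if $g+C|z|^2$ is convex for some $C$.

To study small balls we use privileged coordinates at $q_0$ (see \cite{Be}). Let $Z$ be the generator of the weighted dilations of $\mathbb R^n$. Dilating by $1/\varepsilon$ and multiplying by $\varepsilon$, we transform $X_e$ into a field $X_e^\varepsilon$. Let $\delta_\varepsilon$ be the distance from the origin for these fields, so that $\{\delta_\varepsilon\le1\}$ is a dilated copy of $B(\varepsilon)$. As $\varepsilon\to0$, the fields $X^\varepsilon_e$ converge in $C^\infty_{loc}$ to fields $\hat X_e$ that are homogeneous of degree $-1$. They form the {\it nilpotent approximation}, and $\delta_\varepsilon$ converges locally uniformly to its distance $\hat\delta$.

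\section{The endpoint map}

The endpoint map $F:L_2([0,1],\mathbb R^K)\to M$ sends a control $u$ to the point $q(1)$ of its trajectory from $q_0$. It is smooth, and $\delta(q)=\min\{\|u\|:F(u)=q\}$. Let $\mathfrak M$ be the set of nonzero {\it minimizing} controls, those with $\|u\|=\delta(F(u))$. They satisfy $|u(t)|=\|u\|$ almost everywhere.

We use the standard compactness property: a sequence of minimizing controls whose endpoints converge has a subsequence that converges strongly to a minimizing control. This is still true if the structure varies along the sequence and converges in $C^\infty_{loc}$. Indeed, the distances converge, and weak convergence together with convergence of the norms is strong convergence.

\begin{definition}[\cite{A}]
The corank of $u\in\mathfrak M$ is the codimension of the subspace $E_u=D_uF(u^\perp)$ of $T_{F(u)}M$. A structure has corank 1 if all its nonconstant shortest paths, from any initial point, have corank 1.
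\end{definition}

The corank is always positive. By \cite{CJT}, the structures of corank 1 contain an open dense subset of the space of all structures of a given constant rank; see \cite[Sec.\,3]{A}.

A nonzero covector $\nu\perp E_u$ satisfies $\nu D_uF=c\langle u,\cdot\rangle$ for some $c\in\mathbb R$. Pulling $\nu$ back by the flow of $X_{u(t)}$, we get its {\it lift} $\lambda_t$, and $h_{X_e}(\lambda_t)=c\langle u(t),e\rangle$. If $c\ne0$, the lift is {\it normal}; up to scaling, it is a trajectory of the Hamiltonian field of $H$. If $c=0$, or equivalently $\nu\perp\Delta$, the lift is {\it abnormal}. A control of corank 1 is either normal or abnormal, but not both.

Let $u\in\mathfrak M$ have corank 1. We say that a vector $\xi\in T_{F(u)}M\setminus E_u$ is {\it inward} for $u$ if the following holds. For any smooth curve $\varphi$ with $\dot\varphi(0)=\xi$ and any neighborhood of $u$, all the points $\varphi(s)$ with small $s>0$ are endpoints of controls of norm less than $\|u\|$ from this neighborhood.

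The next lemma refines the normal form used in \cite[Lemma 3]{A}. The norm of the control is now one of the coordinates.

\begin{lemma}
Let $u\in\mathfrak M$ have corank 1, and let $(x,y)\in\mathbb R^{n-1}\times\mathbb R$ be coordinates centered at $F(u)$ such that $\partial_y\notin E_u$. After a possible change of the sign of $y$, there exist $\varepsilon>0$ and a neighborhood $\mathcal O$ of $u$ with coordinates $v=(x,\rho,w)$, ranging over a product of balls, such that
$$
\|v\|=\rho,\qquad F(v)=(x,a(x,\rho,w)).
$$
Here $a$ is smooth and has bounded first and second derivatives, and
$$
-\varepsilon<y<a(x,\rho,w)\quad\Longrightarrow\quad\delta(x,y)<\rho. \eqno(1)
$$
The inward vectors for any $v\in\mathfrak M\cap\mathcal O$ form the half-space $dy-a_x(v)\,dx<0$.
\end{lemma}

\noindent{\bf Proof.} The map $v\mapsto(x(F(v)),\|v\|)$ is a submersion at $u$. This gives the coordinates, with $u=(0,r,0)$. Since $u$ is minimizing, $a(0,\rho,0)\ne0$ for $\rho<r$. Fix $\rho_0<r$ and choose the sign of $y$ so that $a(0,\rho_0,0)<0$. For small $\varepsilon$ and $\mathcal O$ we have
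$$
\rho>\rho_0,\qquad a(x,\rho_0,w)<-\varepsilon<a(x,\rho,w),\qquad (x,\rho,w)\in\mathcal O.
$$
If $-\varepsilon<y<a(x,\rho,w)$, then $y=a(x,\rho',w)$ for some $\rho'\in(\rho_0,\rho)$. This proves (1).

Let $v=(x,\rho,w)\in\mathcal O$ be minimizing. Then $a(x,\rho',w')\ne a(v)$ for $\rho_0\le\rho'<\rho$, and hence $a(x,\rho',w')<a(v)$ by continuity in $\rho'$. In particular, $\partial_y$ is not inward for $v$. Now repeat the intermediate value argument with $\rho_0$ replaced by a number $\rho'<\rho$ arbitrarily close to $\rho$. It shows that all vectors with $dy-a_x(v)dx<0$ are inward.

Finally, apply what we have proved to $v$, in coordinates whose last axis has a given direction $\xi\notin E_v$. We see that $\xi$ and $-\xi$ are never both inward.\qquad$\square$

\begin{definition}
Let the structure have corank 1. The outward covector of $u\in\mathfrak M$ is the unit covector $\nu(u)\perp E_u$ that is negative on inward vectors. For $q\ne q_0$ we set
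$$
N(q)=\{\nu(u):u\in\mathfrak M,\ F(u)=q\}.
$$
The point $q$ is critical if $0$ belongs to the convex hull of $N(q)$, and regular otherwise.
\end{definition}

By Lemma~1, $\nu$ is continuous on $\mathfrak M$. Hence $N(q)$ is compact and the regular points form an open set. Continuity also shows that the lift of $\nu(u)$ consists of positive multiples of the outward covectors of the initial segments of the path. Let $v\in\mathfrak M$ be close to $u$, $q=F(v)$, and let $q'$ be close to $F(u)$. Then (1) and Taylor's formula give
$$
\delta(q')\ge\|v\|\quad\Longrightarrow\quad\langle\nu(v),q'-q\rangle\ge-C|q'-q|^2. \eqno(2)
$$

\noindent{\bf Remark.} The chart and the strict inequalities in the proof of Lemma~1 persist under small perturbations of $f$. So $\nu$ is jointly continuous in the control and the structure, and (1), (2) hold uniformly for structures close to $f$. Moreover, the proof of (1) only uses trajectories that lie in a prescribed neighborhood of the trajectory of $u$. Thus we may replace $\delta$ in (1) and (2) by the distance of any structure obtained by a modification outside this neighborhood.

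\medskip
For small balls we need a second kind of covectors, with no assumption on the corank. Let $\hat F$ be the endpoint map of the nilpotent approximation.

\begin{definition}
A nonzero covector $\nu$ at a point $q\in\mathbb R^n\setminus\{0\}$ is a supporting abnormal covector if the nilpotent approximation has a minimizing control $u$ such that $\hat F(u)=q$, $\nu D_u\hat F=0$, and the positive index of the form $\nu D^2_u\hat F$ on $\ker D_u\hat F$ is at most the codimension of $\mathrm{im}\,D_u\hat F$.
\end{definition}

Finiteness of the positive index implies the Goh and generalized Legendre conditions for the lift (see \cite{AS} or \cite[Th.\,12.12]{ABB}). For almost every $t$ and all $e,e'$,
$$
\langle\lambda_t,[\hat X_e,\hat X_{e'}]\rangle=0,\qquad
\langle\lambda_t,[\hat X_e,[\hat X_e,\hat X_{u(t)}]]\rangle\le0. \eqno(3)
$$

\section{Main results}

\begin{theorem}
Let the structure have corank 1, and let $q\in S(r)$, $r>0$.
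\begin{enumerate}
\item[(i)] For any $\nu\in N(q)$, the set $\{\delta<r\}$ contains an open coordinate ball whose boundary passes through $q$ with the exterior normal $\nu$. The radius of this ball is locally uniform in $q$. The tangent cone to $B(r)$ at $q$ is the union of the half-spaces $\{\nu\le0\}$, $\nu\in N(q)$.
\item[(ii)] If $q$ is regular, then there exist coordinates $(x,y)$ near $q$ and a semiconvex function $g(x,\rho)$, strictly increasing in $\rho$, such that
$$
B(\rho)=\{y\le g(x,\rho)\},\qquad S(\rho)=\{y=g(x,\rho)\}
$$
near $q$, for all $\rho$ close to $r$.
\item[(iii)] If $q$ is an interior point of a shortest path starting at $q_0$, then $N(q)$ consists of one covector. In particular, $q$ is regular.
\item[(iv)] If $0<r_1<r_2$ and the set $\{r_1\le\delta\le r_2\}$ has no critical points, then it is homeomorphic to $S(r_1)\times[r_1,r_2]$, and $B(r_1)$ is homeomorphic to $B(r_2)$.
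\end{enumerate}
\end{theorem}

Let $\mathcal A$ be the set of the endpoints of abnormal controls from $\mathfrak M$. Let $\mathcal C$ be the set of the points $q\ne q_0$ near which $\delta$ is not smooth.

\begin{theorem}
Let the structure have corank 1.
\begin{enumerate}
\item[(i)] For every $r>0$ we have $\mathcal H^{n-1}(S(r))<\infty$ and $\mathcal H^{n-1}(S(r)\cap\mathcal A)=0$. The function $\delta$ belongs to $W^{1,1}_{loc}(M\setminus\{q_0\})$.
\item[(ii)] The set $\mathcal A$ is $(n-1)$-rectifiable, and $\mathcal C$ has Hausdorff dimension at most $n-1$. For almost every $r$, the sphere $S(r)$ is a smooth hypersurface outside a closed set of dimension at most $n-2$.
\end{enumerate}
\end{theorem}

\begin{theorem}
Let $M$ be compact, $n\ge3$, and let $U$ have rank 2. The space of injective structures $f:U\to TM$, with the $C^\infty$ topology, has a residual subset whose elements have the following property for almost every $r$. Any critical point $q\in S(r)$ is the endpoint of at least two shortest paths whose covectors annihilate $\Delta^3_q$. If $n\le4$, then $S(r)$ has no critical points.

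In particular, if $\Delta^3=TM$ or $n\le4$, then almost every sphere is a Lipschitz hypersurface.
\end{theorem}

\noindent{\bf Remark.} The dimension bounds for $\mathcal C$ and for the singular set of a sphere are attained already by flat tori. Generic structures of rank at least 3 have no abnormal shortest paths \cite{CJT}, so \cite{R1} applies to them. This is why Theorem~3 is stated for rank 2.

\begin{theorem}
Assume that no nonempty finite sum of supporting abnormal covectors at the same point is equal to zero. Then, for every sufficiently small $r>0$, the sphere $S(r)$ is a Lipschitz hypersurface, and the pair $(B(r),S(r))$ is homeomorphic to a Euclidean ball with its boundary.
\end{theorem}

The hypothesis of \cite[Th.\,1.1]{RR} says exactly that there are no supporting abnormal covectors. It fails for the Martinet, Engel and $(2,3,5)$ distributions.

\begin{corollary}
Let $f$ be injective of rank $k$ near $q_0$. The conclusion of Theorem~4 holds if
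$$
\Delta^2_{q_0}+[\Delta,[\Delta,X]]_{q_0}=T_{q_0}M\quad\mbox{for any horizontal field $X$ with }X(q_0)\ne0. \eqno(4)
$$
This condition is satisfied whenever $k=2$ and $\Delta^3_{q_0}=T_{q_0}M$. It is also satisfied by generic germs if $n\le\frac32k(k-1)+1$. The spheres of a Carnot group of step 3 are Lipschitz hypersurfaces if and only if (4) holds.
\end{corollary}

\noindent{\bf Proof of Theorem~1.} The interior ball of (i) is given by (2) and compactness.

We turn to (ii). Take any coordinates centered at $q$ such that all covectors of $N(q)$ are positive on $\partial_y$. Lemma~1 applies to every minimizing control with the endpoint $q$, without a change of the sign of $y$. Finitely many of the resulting neighborhoods $\mathcal O_i$ cover all minimizing controls with endpoints near $q$. Set
$$
g(x,\rho)=\max_i\,\sup_w a_i(x,\rho,w).
$$
This function is Lipschitz and semiconvex, because the family is bounded in $C^2$.

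Consider points $(x,y,\rho)$ close to $(0,0,r)$. By (1), $y<g(x,\rho)$ implies $\delta(x,y)<\rho$. If $\delta(x,y)=\rho$, then $(x,y)$ is the endpoint of a control of norm $\rho$ from some $\mathcal O_i$. So $y\le g(x,\rho)$, and therefore $y=g(x,\rho)$. In particular, $g(0,r)=0$.

In a suitable box around $(0,0,r)$ the set $\{y>g(x,\rho)\}$ is connected, and $\delta-\rho$ does not vanish on it. This set contains the points $(0,0,\rho)$ with $\rho<r$, since $\delta>\rho$ at these points. Thus $\delta-\rho$ has the sign of $y-g(x,\rho)$ everywhere in the box. This proves (ii), including the monotonicity of $g$.

Any vector on which all covectors of $N(q)$ are positive can be taken as $\partial_y$ in this argument. Since $g$ is Lipschitz, such a vector is not tangent to $B(r)$. The interior balls show that all other vectors are tangent. This completes (i).

Let $q$ be an interior point of a shortest path from $q_0$ to $q_1$. The open subriemannian balls with centers $q_0,q_1$ and radii $\delta(q_0,q),\delta(q_1,q)$ are disjoint. By (i), the second one contains a coordinate ball that touches $q$, with some exterior normal $\mu$. Hence every $\nu\in N(q)$ equals $-\mu$. This proves (iii), and together with (i) it recovers \cite[Th.\,1]{A}.

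In the situation of (iv), a slightly larger compact shell is also free of critical points. A partition of unity gives a smooth vector field on which all outward covectors over this shell are positive. Apply the proof of (ii) in flow box coordinates: $\delta$ is strictly increasing along the trajectories of the field. By compactness, each trajectory crosses the whole shell. The trajectories define the product structure, and stretching them gives a homeomorphism of the balls.\qquad$\square$

\medskip
\noindent{\bf Proof of Theorem~2.} We call a set $\Lambda\subset S^*M$ {\it semiconvex} if, locally in $S^*M$,
$$
\langle\nu,q'-q\rangle\ge-C|q'-q|^2
$$
for any $\nu,\nu'\in\Lambda$ with base points $q,q'$. Exchanging $\nu$ and $\nu'$, we also get
$$
\langle\nu,q'-q\rangle=O\bigl(\mathrm{dist}(\nu,\nu')^2\bigr), \eqno(5)
$$
where the distance is taken in $S^*M$. By (2), the outward covectors over one sphere form a semiconvex set.

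The next lemma combines Minty's parameterization of a monotone set (see \cite{AA}) with the classical argument which shows that characteristic points are negligible \cite{D}.

\begin{lemma}
A semiconvex set $\Lambda$ is $(n-1)$-rectifiable, and $\mathcal H^{n-1}(\Lambda\cap\Delta^\perp)=0$.
\end{lemma}

\noindent{\bf Proof.} Locally, we write the elements of $\Lambda$ as positive multiples of $dy-p\,dx$. Their base points satisfy $|y'-y|\le C|x'-x|$. After a substitution $y\mapsto y+C'|x|^2$, semiconvexity reads $y'-y\ge p\cdot(x'-x)$. Hence $\Lambda$ is contained in the set
$$
\{(x,y,p):y=\phi(x),\ p\in\partial\phi(x)\}
$$
for a Lipschitz convex function $\phi$. This set is a Lipschitz graph over the variable $\xi=x+p$. Indeed, $x=\nabla\psi(\xi)$, where $\psi\in C^{1,1}$ is the Legendre transform of $\phi+\frac12|x|^2$.

For almost every $\xi$ we have $dy=p\,dx$ by (5), and $dp\wedge dx=0$ by the symmetry of the Hessian of $\psi$. So the cone $L\subset T^*M$ over this graph has a Lagrangian tangent space almost everywhere.

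Suppose that $h_V=h_W=0$ on a subset of $L$. At almost every point of this subset, $dh_V$ and $dh_W$ vanish on the tangent space. Then the Hamiltonian fields of $h_V$ and $h_W$ belong to the tangent space, and $h_{[V,W]}=\{h_V,h_W\}=0$. By induction, almost every point of $L\cap\Delta^\perp$ annihilates all $\Delta^j$. No nonzero covector does so.\qquad$\square$

\medskip
In the notation of Lemma~1, the endpoints of the controls of norm $\rho$ from $\mathfrak M\cap\mathcal O$ lie on the Lipschitz graph $y=\sup_wa(x,\rho,w)$. By compactness, $\mathcal H^{n-1}(S(r))$ is locally bounded for $r>0$. Lemma~2 gives $\mathcal H^{n-1}(S(r)\cap\mathcal A)=0$. The coarea formula now shows that $\delta$ has locally bounded variation in $M\setminus\{q_0\}$ and that its derivative has no mass on $\mathcal A$.

The set $\mathcal A\cup\{q_0\}$ is closed. Over its complement, $F$ is a submersion at all minimizing controls. So $\delta$ is there locally the infimum of a $C^2$-bounded family; hence it is semiconcave and Lipschitz. Therefore the derivative of $\delta$ has no singular part, and (i) is proved.

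For (ii) we have to gain a whole dimension. We use the fact that short variations at the end of an abnormal path move its endpoint in horizontal directions with almost no second order effect.

\begin{lemma}
The set of the pairs $(\nu(u),\|u\|)$, where $u\in\mathfrak M$ is abnormal, is an $(n-1)$-rectifiable subset of $S^*M\times\mathbb R$.
\end{lemma}

\noindent{\bf Proof.} For $j\ge1$, let $\mathfrak A_j$ be the set of $u\in\mathfrak M$ such that $\nu(u)$ annihilates $\Delta^j$ but not $\Delta^{j+1}$. By separability, it is enough to treat a small neighborhood in $\mathfrak A_j$ of a given $u\in\mathfrak A_j$.

There exist a bracket $W$ of length $j$ and a unit vector $e$ such that $\langle\nu(u),[X_e,W]\rangle\ne0$. After a small change of $e$, we also have $X_e(F(u))\ne0$. Choose coordinates centered at $F(u)$ in which $X_e=\partial_{x_1}$ and $\nu(u)=dy$. We write $x=(x_1,\bar x)$ and $\zeta=(x,\rho)\in\mathbb R^n$, and we regard $\zeta$ and $y$ as functions of the control. Note that $D_uy=0$ and $D_u\zeta$ is surjective.

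The outward covector of a nearby $v\in\mathfrak A_j$ is a multiple of $dy-p\,dx$, where
$$
p_1=0,\qquad\langle dy-p\,dx,W(x,y)\rangle=0.
$$
The last equation can be solved for $x_1$, since $\langle\nu(u),[\partial_{x_1},W]\rangle\ne0$. Let a tilde denote the increment of a quantity between two controls $v,v'\in\mathfrak A_j$. By (1) and $D_uy=0$, we have $|\tilde y|\le o(1)|\tilde\zeta|$ as $v,v'\to u$. Hence
$$
|\tilde x_1|\le C_1\bigl(|\tilde{\bar x}|+|\tilde p|\bigr)+o(1)|\tilde\rho|. \eqno(6)
$$

Let $\Pi\subset\mathbb R^n$ be the hyperplane $x_1=0$, and let $R:\Pi\to L_2$ be a linear map with $D_u\zeta\circ R=\mathrm{id}$. Let $e_\tau$ be the control that equals $e/\tau$ on $[1-\tau,1]$ and zero elsewhere. Set
$$
\sigma_v(s,z)=v+se_\tau+Rz,\qquad s\in\mathbb R,\ z\in\Pi.
$$
Rescale the time on $[1-\tau,1]$ to the unit interval. The contribution of $u+Rz$ to the rescaled control tends to zero in $L_2$ as $\tau\to0$. Therefore $F(\sigma_u(s,z))$ converges in $C^2$ to $\exp(sX_e)(F(u+Rz))$, whose $y$-coordinate does not depend on $s$.

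Let $\eta>0$ be small. All the constants below are independent of $\eta$. For a sufficiently small $\tau$, which we now fix, the Hessian of $y\circ\sigma_u$ at the origin is greater than $-\eta s^2-C_2|z|^2$. Moreover, the vector $b=D_u\zeta(e_\tau)$ has $x$-component within $\eta$ of $\partial_{x_1}$. Its $\rho$-component is at most 1 in absolute value, because $|u(t)|=\|u\|$.

For $v$ close to $u$, the map $\zeta\circ\sigma_v$ is a local diffeomorphism. Let $a_v(\zeta)$ be the function $y\circ\sigma_v$ written in the variable $\zeta$. Since $D_uy=0$, the Hessian of $a_u$ at $\zeta(u)$, evaluated on $sb+z$, obeys the bound just stated. By continuity, so does the Hessian of $a_v$ at $\zeta$ for all $(v,\zeta)$ close to $(u,\zeta(u))$.

If $v,v'\in\mathfrak A_j$, then $da_v=p\,dx$ at $\zeta(v)$, and (1) gives $y(v')\ge a_v(\zeta(v'))$. Writing $\tilde\zeta=sb+z$ with $z\in\Pi$, we obtain
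$$
\tilde y\ge p\cdot\tilde x-\tfrac12\bigl(\eta s^2+C_2|z|^2\bigr).
$$
Add the same inequality with $v$ and $v'$ exchanged:
$$
\tilde p\cdot\tilde x\ge-\eta s^2-C_2|z|^2.
$$
By (6), $|s|\le C_3(|z|+|\tilde p|)$. Since $p_1=0$, we may regard $p$ as a vector of $\Pi$ with zero $\rho$-component, and then $|\tilde p\cdot\tilde x-\tilde p\cdot z|\le\eta|s||\tilde p|$. It follows that $\tilde p\cdot z\ge-C_4\eta|\tilde p|^2-C_4|z|^2$, and so
$$
|\tilde p+3C_4z|^2\ge(1-6C_4^2\eta)|\tilde p|^2+3C_4^2|z|^2.
$$
Take $\eta<1/(6C_4^2)$, and let $\pi$ be the projection to $\Pi$ along $b$. We conclude that $(p,\zeta,y)$ is a Lipschitz function of the vector $p+3C_4\pi(\zeta)\in\Pi$.\qquad$\square$

\medskip
Lemma~3 shows that $\mathcal A$ is $(n-1)$-rectifiable. By the coarea theorem \cite[3.2.22]{F}, it also gives the following property for almost every $r$:
$$
\begin{array}{l}
\mbox{the abnormal outward covectors over $S(r)$ form the union}\\
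\mbox{of an $(n-2)$-rectifiable set and an $\mathcal H^{n-2}$-null set.}
\end{array} \eqno(7)
$$

A point of $\mathcal C\setminus\mathcal A$ is either the endpoint of two normal shortest paths or a critical value of the exponential map \cite[Ch.\,11]{ABB}. In the first case, the semiconcave function $\delta$ has two supergradients, and such points form an $(n-1)$-rectifiable set. The critical values have dimension at most $n-1$ by \cite[3.4.3]{F}. So $\mathcal C$ has dimension at most $n-1$.

Since $\delta$ is locally Lipschitz on $\mathcal C\setminus\mathcal A$, almost all its level sets in $\mathcal C\setminus\mathcal A$ have dimension at most $n-2$ \cite[2.10.25]{F}. The same is true in $\mathcal A$ by (7). Finally, the differential of $\delta$ does not vanish outside $\mathcal C$.\qquad$\square$

\medskip
\noindent{\bf Proof of Theorem~3.} We work in an open dense set $\mathcal G$ of structures of corank 1. The set $\Sigma=\{\nu\in S^*M:\nu\perp\Delta^3\}$ is locally given by five equations, which are independent as functions of the 2-jet of $f$. By Thom's transversality theorem, we may assume that $\Sigma$ is a submanifold of dimension $2n-6$, or is empty, for all $f\in\mathcal G$.

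A {\it junction} is a collection $(f,u_1,\ldots,u_m,c_2,\ldots,c_m)$, where $f\in\mathcal G$, the $u_i$ are nonzero minimizing controls for $f$ with a common endpoint, $c_i\ge0$, and the covectors $\nu_i=\nu(u_i)$ satisfy
$$
\nu_1+\sum_{i=2}^mc_i\nu_i=0,\qquad\nu_i\ne\nu_1\ \mbox{ for }i\ge2.
$$
Its {\it radius} is $\|u_1\|$. We consider three types of junctions:
\begin{itemize}
\item[I.] $u_1$ is normal;
\item[II.] $u_1$ is abnormal and $\nu_1\notin\Sigma$;
\item[III.] $\nu_1\in\Sigma$ and $n\le4$.
\end{itemize}
Any term of a vanishing positive combination of distinct outward covectors can play the role of $\nu_1$. So we have to prove that, for a residual set of $f$, the radii of the junctions of these types form a null set.

\begin{lemma}
Any junction of type I, II or III has a neighborhood $\mathcal W$ in the set of junctions of the same type with the following property. There exist homomorphisms $g_1,\ldots,g_D:U\to TM$ and a neighborhood $\Theta$ of zero in $\mathbb R^D$ such that, for any structure $f'$ occurring in $\mathcal W$ and any $r'$, the set of $\theta\in\Theta$ for which
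$$
f'_\theta=f'+\sum\theta_jg_j
$$
has a junction of radius $r'$ in $\mathcal W$ has measure zero.
\end{lemma}

We first deduce the theorem. The junctions of one type form a locally closed set. So we may assume that $\mathcal W$ is closed, and that on $\mathcal W$ the $c_i$ are bounded, while the radius and the differences $\nu_i-\nu_1$ are bounded away from zero. By compactness, the projection $\mathcal W\to\mathcal G$ is then proper.

Let $R(f')$ be the set of the radii of the junctions of $f'$ that belong to $\mathcal W$. It is compact, and its measure is upper semicontinuous in $f'$. By Lemma~4 and Fubini's theorem, this measure vanishes on a dense subset of $\mathcal G$. Hence it vanishes on a residual subset. The space of junctions is separable, so countably many sets $\mathcal W$ cover all three types, and the theorem follows.

\medskip
\noindent{\bf Proof of Lemma~4.} Let $\gamma_i:[0,r]\to M$ be the paths of the given junction, parameterized by length. Two of them can only meet at equal times. If $\gamma_1(t)=\gamma_i(t)$ for some $t\in(0,r)$, then their outward covectors at this point coincide, by Theorem~1(iii). Since $\nu_1\ne\nu_i$, this cannot happen for $t$ close to $r$.

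We choose $t_0<t_1<r$ close to $r$ and a small neighborhood $O$ of $\gamma_1(t_1)$, whose closure is disjoint from $B(t_0)$ and from $\gamma_2,\ldots,\gamma_m$. All the $g_j$ will be supported in $O$. Once they are chosen, we take $\mathcal W$ and $\Theta$ sufficiently small.

Fix $f'$ and $r'$. Consider all junctions from $\mathcal W$ of radius $r'$ whose structure has the form $f'_\theta$. Let $\Lambda_1$ be the set of their first covectors. The perturbation does not affect the paths with indices $i\ge2$. So we can apply (2) to these paths for two junctions with different values of $\theta$, as explained in the remark of Section~3. Summing with the weights $c_i$, we get
$$
\langle\nu_1,q'-q\rangle\le C|q'-q|^2, \eqno(8)
$$
where $q,q'$ are the endpoints of the two junctions. Thus $-\Lambda_1$ is semiconvex.

We now describe the motion of the first covector for types I and II. For type I, let $P=S^*M\setminus\Delta^\perp$, endowed with the geodesic flow. Here $\dim P=2n-1$.

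For type II, take a local frame $Y_1,Y_2$ of $\Delta$ and write $h_i=h_{Y_i}$, $h_{12}=\{h_1,h_2\}$, $h_{i12}=\{h_i,h_{12}\}$. Let $G\subset T^*M$ be the submanifold
$$
h_1=h_2=h_{12}=0,\qquad(h_{112},h_{212})\ne0.
$$
The kernel of the symplectic form on $G$ is spanned by $h_{212}\vec h_1-h_{112}\vec h_2$. Let $P=G/\mathbb R_+\subset S^*M$; here $\dim P=2n-4$. If $t_0$ is close enough to $r$, then the lift of $\gamma_1|_{[t_0,r]}$ lies in $G$ and is tangent to this kernel. A shortest path does not turn back. So this lift, and the lifts for all nearby junctions of type II, follow the flow of the kernel field, suitably oriented and normalized to unit subriemannian speed.

This flow preserves the Liouville form on $G$, because the field annihilates both the form and its differential. The form does not vanish on $G$, because the Euler field of the fibers is not in the kernel.

For both types, take $t$ close to $t_0$, and let $\Phi_\theta$ be the map of time $r'-t$ of the flow of $f'_\theta$, defined near the lift of $\gamma_1$. Near the source and the target of this map, $P$ does not depend on $\theta$.

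\begin{lemma}
For types I and II, the $g_j$ can be chosen so that $\theta\mapsto\Phi_\theta(z)$ is a submersion to $P$.
\end{lemma}

\noindent{\bf Proof.} The property is open, so it is enough to check it for the given junction at $\theta=0$. Let $\lambda$ be its lift at $\gamma_1(t_1)$. Choose a function $s$ that vanishes at this point, such that $ds(\dot\gamma_1)>0$ and $ds$ is not proportional to $\lambda$. Complete it to coordinates $(s,y,w)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which $\Delta$ has a frame
$$
X=\partial_s+b(s,y,w)\partial_w,\qquad Y=\partial_y.
$$
Let $\beta(s)\ge0$ have integral 1 and a small support near zero. Given a field $W$, we replace $X$ by $X+\theta\beta(s)W$, keeping $Y$ and the Gram matrix of the frame. We cut this perturbation off away from $\gamma_1$, so that it has the form $\theta g$ with $g$ supported in $O$. It suffices to control, to the first order, the point and the time at which the lift crosses a section $s=\mathrm{const}$ beyond the support of $\beta$.

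For type I, set $\omega=(y,w)$ and let $p$ be the conjugate momentum. By the choice of $s$, we have $p\ne0$ at $\lambda$. The level $H=\frac12$ has an equation $p_s=-h(s,\omega,p)$. In the time $s$, the geodesics satisfy Hamilton's equations for $h$, and $dt/ds=p\cdot h_p-h>0$. The perturbation replaces $p_s$ by $p_s+\theta\beta h_W$ in $H$, so it adds $\theta\beta h_W+O(\theta^2)$ to $h$.

If $W=W(\omega)\partial_\omega$, then the equations for $(\omega,p,t)$ acquire the term
$$
\theta\beta(s)\,(W,\,-p\,DW,\,0).
$$
For affine $W$, the first two components are arbitrary at $\lambda$. If $W=\partial_s$, then $h_W=-h$, and the third component of the first order term is $-\theta\beta\,dt/ds\ne0$. When the support of $\beta$ is small, the variation of constants formula shows that finitely many of these fields give a submersion.

For type II, take $W=W(w)\partial_w$ and let $p$ be the momentum conjugate to $w$. The equations of $G$ become
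$$
p_y=0,\qquad p_s=-p\cdot(b+\theta\beta W),\qquad p\cdot b_y=0.
$$
In particular, $p\ne0$. The kernel of the nonzero form $V\mapsto\langle\lambda,[V,[Y,X]]\rangle$ on $\Delta$ is spanned by $\dot\gamma_1$. Hence $p\cdot b_{yy}\ne0$, and the last equation determines $y$ as a function of $(s,w,p)$, independently of $\theta$. The lifts satisfy
$$
\frac{dw}{ds}=b+\theta\beta W,\qquad\frac{dp}{ds}=-p\,b_w-\theta\beta\,p\,DW.
$$
As before, affine fields $W$ move the crossing point in all directions. The additional perturbation $f\mapsto(1+\theta\beta)f$ changes the crossing time and leaves the crossing point fixed.\qquad$\square$

\medskip
We return to Lemma~4. Let $\Lambda_0$ be the set of the outward covectors over $S(t)$ that belong to $P$. It is semiconvex, and it does not depend on $\theta$, since $B(t)$ does not meet $O$. The exceptional values of $\theta$ belong to the projection of the set
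$$
Q=\{(\theta,z):z\in\Lambda_0,\ \Phi_\theta(z)\in\Lambda_1\}.
$$
By Lemma~5, the map $(\theta,z)\mapsto(z,\Phi_\theta(z))$ is a submersion. So $Q$ is locally diffeomorphic to a subset of
$$
\Lambda_0\times\Lambda_1\times\mathbb R^{D-\dim P}.
$$

For type I, Lemma~2 shows that $Q$ is $(D-1)$-rectifiable. Its projection is a null set.

For type II, choose $t$ so that (7) holds for $f'$ and $S(t)$. By Lemma~2, $\Lambda_1$ is both $(n-1)$-rectifiable and $\mathcal H^{n-1}$-null. The product of an $\mathcal H^l$-null set and an $l'$-rectifiable set is $\mathcal H^{l+l'}$-null. Hence $\Lambda_0\times\Lambda_1$ is $\mathcal H^{2n-3}$-null, and
$$
\mathcal H^{D+1}(Q)=0.
$$
Let $\alpha$ be the Liouville form restricted to $P\subset S^*M$. Each $\Phi_\theta$ preserves $\ker\alpha$. So the pullback of $\alpha$ under $(\theta,z)\mapsto\Phi_\theta(z)$ has the form $\kappa\alpha+\eta\cdot d\theta$, and $\eta\ne0$ by Lemma~5. Apply (5) to $\Lambda_0$ and to $-\Lambda_1$. For any two points of $Q$ we get
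$$
\eta(\theta,z)\cdot(\theta'-\theta)=O\bigl(|\theta'-\theta|^2+|z'-z|^2\bigr).
$$
Thus a subset of $Q$ of diameter $\varepsilon$ projects to a set of measure $O(\varepsilon^{D+1})$. Since $\mathcal H^{D+1}(Q)=0$, the projection of $Q$ is a null set.

For type III we use one parameter. Let $F_\theta$ be the perturbed endpoint map. The number $\eta=\langle\nu_1,\partial_\theta F_\theta(u_1)\rangle$ is the integral of $\langle\lambda_t,g_1(u_1(t))\rangle$ along the first path. This path is simple and passes through $O$, so we can choose $g_1$ with $\eta>0$. Apply (1) to the first path, with $\theta$ as an additional variable of the function $a$. For any two of our junctions we obtain
$$
\langle\nu_1,q'-q\rangle\ge\eta\,(\theta'-\theta)-C\bigl(|q'-q|^2+|\theta'-\theta|^2\bigr),
$$
where $\eta$ is evaluated at the first junction and is bounded away from zero. Order the junctions so that $\theta'\ge\theta$ and use (8). We get $|\theta'-\theta|\le C'|q'-q|^2$.

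So $\theta$ is a function on a subset of $\Sigma$ with quadratically small increments, and $\dim\Sigma\le2$. If $\dim\Sigma=0$, there is nothing more to prove. If $\dim\Sigma=2$, we use the argument for the borderline case of Sard's theorem (compare \cite{Bt}). Extend the function to the closure $J$ of its domain. It maps null subsets of $J$ to null sets. Let $z$ be a density point of $J$ and $l$ a positive integer. For small $\varepsilon$, any point of $J$ within $\varepsilon$ of $z$ is joined to $z$ by a chain in $J$ of $l$ steps, each of length at most $3\varepsilon/l$. Hence the oscillation of the function on the $\varepsilon$-disk around $z$ is $o(\varepsilon^2)$. By Vitali's covering theorem, the image of $J$ is a null set. This proves Lemma~4 and the theorem.\qquad$\square$

\medskip
\noindent{\bf Proof of Theorem~4.} As in \cite{Ba,RR}, we look for a contracting flow along which the distance is monotone. The dilations do not suffice, because they are tangent to the sphere at abnormal points. We are going to tilt them.

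Identify $\mathbb R^n\setminus\{0\}$ with $S^{n-1}\times\mathbb R$ so that $Z=\partial_\tau$, where $\tau$ is the last coordinate. Let $A=\{|\tau|\le T\}$ with a large $T$. For small $\varepsilon$, we have $\delta_\varepsilon<1$ on $\{\tau\le-T\}$ and $\delta_\varepsilon>1$ on $\{\tau\ge T\}$.

A {\it proximal subgradient} of a function at a point is the differential of a $C^2$ function that touches it from below at this point. Let $\mathcal N$ be the set of all limits of sequences $\xi_j/|\xi_j|$, where $\xi_j$ is a proximal subgradient of $\delta_{\varepsilon_j}$ at a point of $A$ and $\varepsilon_j\to0$. The set $\mathcal N$ is compact. The passage to the limit in the next lemma is the one used for Lipschitz estimates in \cite{AL,R2,RR}.

\begin{lemma}
Any $\nu\in\mathcal N$ satisfies $\langle\nu,Z\rangle\ge0$. If $\langle\nu,Z\rangle=0$, then $\nu$ is a supporting abnormal covector.
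\end{lemma}

\noindent{\bf Proof.} Let $F_j$ be the endpoint map of the fields $X^{\varepsilon_j}_e$; then $F_j\to\hat F$ in $C^2$ on bounded sets. Let $\phi_j$ be the touching function, and let $u_j$ be a minimizing control that ends at the base point of $\xi_j$. The function $\|v\|-\phi_j(F_j(v))$ has a local minimum at $u_j$. Hence
$$
\xi_jD_{u_j}F_j=\frac{\langle u_j,\cdot\rangle}{\|u_j\|},\qquad
\xi_jD^2_{u_j}F_j(v,v)\le\frac{\|v\|^2}{\|u_j\|}\quad\mbox{for }v\in\ker D_{u_j}F_j. \eqno(9)
$$
We may assume that $u_j$ converges strongly to a minimizing control $u$ of the nilpotent approximation. Then $\nu D_u\hat F=c\langle u,\cdot\rangle$, where $c=\lim(|\xi_j|\,\|u_j\|)^{-1}\ge0$. By homogeneity, $D_u\hat F(u)=Z(\hat F(u))$. So $\langle\nu,Z\rangle=c\|u\|^2$.

Let $c=0$, that is, $|\xi_j|\to\infty$. Let $l$ be the codimension of $\mathrm{im}\,D_u\hat F$, and let $\pi$ be a projection onto this image. Suppose that $\nu D^2_u\hat F$ is positive definite on a subspace $V\subset\ker D_u\hat F$ of dimension $l+1$. The kernels of $\pi D_{u_j}F_j$ contain subspaces $V_j$ that converge to $V$. Imposing $l$ more linear equations, we find unit vectors $v_j\in V_j\cap\ker D_{u_j}F_j$. Substitute them in (9), divide by $|\xi_j|$ and pass to the limit along a subsequence. This contradicts the positivity on $V$.\qquad$\square$

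\medskip
Let $\mathcal N_0$ be the compact subset of $\mathcal N$ where $\langle\nu,Z\rangle=0$. By Lemma~6 and the hypothesis, the convex hulls of the fibers of $\mathcal N_0$ do not contain zero. A partition of unity gives a smooth field $V$, compactly supported in $\mathbb R^n\setminus\{0\}$, on which all covectors of $\mathcal N_0$ are positive. For a small $\kappa>0$, all covectors of $\mathcal N$ are positive on the field
$$
W=Z+\kappa V,
$$
and $W\tau>0$. Consequently, there exists $c>0$ such that $\langle\xi,W\rangle\ge c|\xi|$ for all proximal subgradients $\xi$ of $\delta_\varepsilon$ on $A$ and all small $\varepsilon$.

Take flow box coordinates for $W$ near an interior point of $A$. All proximal subgradients are nonnegative on a fixed open convex cone $\Gamma$ that contains $W$. A continuous function with this property is nondecreasing in all directions of $\Gamma$ \cite{CSW}.

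In fact, $\delta_\varepsilon$ is strictly increasing in these directions. If it had equal values at close points $q,q'$ with $q'-q\in\Gamma$, then it would be constant on the open set $(q+\Gamma)\cap(q'-\Gamma)$. This is impossible, since the distance has no local minima other than the center. Hence the level sets of $\delta_\varepsilon$ in the interior of $A$ are Lipschitz graphs transversal to $W$.

Each trajectory of $W$ in $\mathbb R^n\setminus\{0\}$ comes from the origin and crosses $\{\tau=0\}$ once. By the strict monotonicity, it also crosses $\{\delta_\varepsilon=1\}$ exactly once, at a time that depends continuously on the trajectory. So this sphere is homeomorphic to $S^{n-1}$, and the flow identifies $\{\delta_\varepsilon\le1\}$ with the cone over it.\qquad$\square$

\medskip
\noindent{\bf Proof of Corollary~1.} The question is local, so we use an orthonormal frame and take $K=k$. Condition (4) implies that all weights are at most 3, and it passes to the nilpotent approximation.

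Suppose that $\sum\nu_i=0$ for supporting abnormal covectors at a point $q$, with controls $u_i$ and lifts $\lambda^i_t$. The brackets of length 4 of the fields $\hat X_e$ vanish. Hence the trilinear forms
$$
T_i(e,e',e'')=\langle\lambda^i_t,[\hat X_e,[\hat X_{e'},\hat X_{e''}]]\rangle
$$
do not depend on $t$, and $\sum T_i=0$. The vector $x=\int_0^1u_i(t)\,dt$ is determined by the coordinates of $q$ of weight 1, so it is the same for all $i$. Therefore
$$
\sum_i\int_0^1T_i(e,e,u_i(t))\,dt=\sum_iT_i(e,e,x)=0.
$$
All integrands are nonpositive by (3). Thus $T_1(e,e,u_1(t))=0$ for almost every $t$ and all $e$.

Differentiating the Goh condition, we get $T_1(u_1(t),\cdot,\cdot)=0$. By the Jacobi identity, the bilinear form $T_1(\cdot,\cdot,u_1(t))$ is symmetric, and hence it is zero. So $\lambda^1_0$ annihilates the left-hand side of (4) for $X=\hat X_{u_1(t)}$. This is a contradiction, and Theorem~4 applies.

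If $k=2$, then the left-hand side of (4) equals $\Delta^3_{q_0}$. If $n\le\frac12k(k+1)$, then a generic germ has $\Delta^2_{q_0}=T_{q_0}M$.

For larger $n$, a generic germ has $\dim\Delta^2_{q_0}=\frac12k(k+1)$. Its triple brackets define a generic linear map $L_3(\mathbb R^k)\to T_{q_0}M/\Delta^2_{q_0}$, where $L_3(\mathbb R^k)$ is the third layer of the free Lie algebra, of dimension $\frac13(k^3-k)$. Condition (4) fails exactly when the adjoint map sends a nonzero covector into the cone
$$
\bigcup_{e\ne0}L_3(\mathbb R^k/\mathbb Re)^*\subset L_3(\mathbb R^k)^*.
$$
This closed semialgebraic cone has codimension at least $k(k-1)-(k-1)=(k-1)^2$. So (4) is generic if $n-\frac12k(k+1)\le(k-1)^2$, which is the stated bound.

Finally, consider a Carnot group of step 3 in which (4) fails for a unit horizontal vector $e$. The quotient by the ideal generated by $e$ still has step 3. Let $z$ be an exponential coordinate of weight 3 on the quotient, regarded as a function on the group; it has no critical points. Let $x_e$ be the horizontal coordinate along $e$.

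If $\|u\|\le1$, then the component of $u$ orthogonal to $e$ has squared norm at most $1-x_e(F(u))^2$. Hence
$$
|z|\le C(1-x_e^2)^{3/2}\quad\mbox{on }B(1).
$$
So $B(1)$ contains no open cone with the vertex $\exp(e)$, and its boundary $S(1)$ is not a Lipschitz hypersurface at this point.\qquad$\square$

\end{document}
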